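\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\RN{\mathbb{R}^N}
\def\calF{\mathcal{F}}
\def\bu{\bar{u}}
\def\Lul{L^1_{\mathrm{ul},\rho}(\RN)}
\def\cLul{\mathcal{L}^1_{\mathrm{ul},\rho}(\RN)}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Fractional semilinear heat equations]{A short proof of the solvability threshold\\ for fractional semilinear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Giraudon and Miyamoto on local existence and nonexistence for $\partial_tu+(-\Delta)^{\theta/2}u=f(u)$ with singular and nondecaying initial data.
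Existence follows from one pointwise inequality, which treats algebraic and exponential growth together and also reaches the critical case.
Nonexistence follows from a differential inequality for the infimum of the solution over a ball.
No asymptotic analysis of $F(u)=\int_u^\infty d\tau/f(\tau)$ is needed.
As a result, we assume neither that $f$ is convex nor that $f'(u)F(u)$ has a limit.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $N\ge1$ and $0<\theta\le2$.
The subject of this paper is the local solvability of
\begin{equation}\label{P}
\begin{cases}
\partial_tu+(-\Delta)^{\theta/2}u=f(u) & \text{in }\RN\times(0,T),\\
u(x,0)=\phi(x) & \text{in }\RN,
\end{cases}
\end{equation}
where $\phi\ge0$ is measurable. The standing assumption is
\begin{equation}\label{F}\tag{F}
\begin{gathered}
f\in C[0,\infty)\cap C^1(0,\infty)\text{ is nondecreasing},\\
f(u)>0\quad\text{and}\quad F(u):=\int_u^\infty\frac{d\tau}{f(\tau)}<\infty\quad\text{for }u>0.
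\end{gathered}
\end{equation}
Then $F$ decreases strictly from $F(0)\in(0,\infty]$ to $0$.
We write $F^{-1}$ for its inverse and $F(u)^{-r}$ for $1/F(u)^r$, with $\infty^{-r}=0$.
When it exists, the limit
\[
q:=\lim_{u\to\infty}f'(u)F(u)
\]
measures the growth of $f$. It equals $p/(p-1)$ for $u^p$ and $1$ for $e^u$.

Fix $\rho>0$. The space $\Lul$ consists of the measurable functions with
\[
\|\psi\|_{\mathrm{ul}}:=\sup_{y\in\RN}\int_{|x-y|<\rho}|\psi(x)|\,dx<\infty,
\]
and $\cLul$ is the closure in this norm of the bounded uniformly continuous functions.
Let $S(t)$ be convolution with the fundamental solution $G(\cdot,t)$ of $\partial_t+(-\Delta)^{\theta/2}$.

\begin{definition}[Integral solution]\label{D}
For a measurable function $u\ge0$ on $\RN\times(0,T)$, put
\[
\calF[u](t):=S(t)\phi+\int_0^tS(t-s)f(u(s))\,ds.
\]
The function $u$ is a \emph{solution} of \eqref{P} if $u=\calF[u]<\infty$ a.e.\ in $\RN\times(0,T)$.
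A \emph{local-in-time solution} is a solution for some $T>0$.
\end{definition}

The solutions constructed below satisfy $u=\calF[u]<\infty$ at every point.

For $\theta=2$, the threshold of solvability was found by Weissler~\cite{W80} for power nonlinearities.
Fujishima--Ioku~\cite{FI18} showed that for general $f$ it is expressed by the integrability of $F(\phi)^{-N/2}$.
Giraudon--Miyamoto extended this to fractional diffusion as follows.

\begin{proposition}[{\cite[Theorems 1.4 and 1.6]{GM}}]\label{GMthm}
Suppose that \eqref{F} holds and that $q$ exists.\\
(i) (Existence, subcritical case) Let $r>N/\theta$ and $F(\phi)^{-r}\in\Lul$.
Then \eqref{P} has a local-in-time solution in each of these cases:
\begin{itemize}
\item[(a)] $q>1$ and $r>q-1$;
\item[(b)] $q>1$, $r\ge q-1$, and $f'(u)F(u)\le q$ for large $u$;
\item[(c)] $q=1$, and for large $u$ the function $f$ is convex and $f'(u)F(u)\le1$.
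\end{itemize}
(ii) (Nonexistence, supercritical case) Let $f$ be convex and $0<r<N/\theta$.
Then \eqref{P} has no local-in-time solution for some $\phi\ge0$ with $F(\phi)^{-r}\in\Lul$.
\end{proposition}

For $f(u)=u^p$ and $f(u)=e^u$ they also treated the critical case $r=N/\theta$ \cite[Theorems 5.1 and 5.3]{GM}.
Later, Miyamoto--Suzuki~\cite{MS} proved subcritical and critical existence for $\theta=2$ and general $q$ in a unified way, and Tsusaka~\cite{T26} adapted their method to a Hardy potential.
Fujishima--Hisa--Ishige--Laister~\cite{FHIL} obtained necessary conditions and sufficient conditions for $0<\theta\le2$, and identified $F^{-1}(c|x|^\theta)$ as the borderline singularity for a large class of $f$.

We prove the following form of the results of \cite{GM}.

\begin{theorem}\label{main}
Suppose that \eqref{F} holds.\\
(i) (Existence, subcritical case) Let $r>N/\theta$, and let $f'(u)F(u)\le1+r$ for large $u$.
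Then \eqref{P} has a local-in-time solution whenever $F(\phi)^{-r}\in\Lul$.\\
(ii) (Nonexistence, supercritical case) Let $0<r<N/\theta$.
Then \eqref{P} has no local-in-time solution for some $\phi\ge0$ with $F(\phi)^{-r}\in\Lul$.\\
(iii) (Existence, critical case) Let $r=N/\theta$ and $\limsup_{u\to\infty}f'(u)F(u)<1+r$.
Then \eqref{P} has a local-in-time solution whenever $F(\phi)^{-r}\in\cLul$.
\end{theorem}

\begin{remark}
Each of (a), (b) and (c) implies $f'(u)F(u)\le1+r$ for large $u$.
Hence Theorem~\ref{main} contains Proposition~\ref{GMthm}, including the endpoint $r=q-1$.
By Example~\ref{ex} it also contains \cite[Theorems 5.1 and 5.3]{GM}.
\end{remark}

We now describe what is borrowed and what is simplified.
For existence we use the supersolution method of Robinson--Sier\.{z}\c{e}ga~\cite{RS13}.
The supersolution is essentially $\bu=\Psi(2S(t)F(\phi)^{-r})$, where $\Psi$ is the inverse of $u\mapsto F(u)^{-r}$.
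This form is taken from \cite{MS,T26}, and related functions appear in \cite{FHIL,GM,RS13}.
The work lies in verifying $\calF[\bu]\le\bu$.
In \cite{GM} the cases $q>1$ and $q=1$ have different supersolutions, each with its own asymptotic lemma on $F$.
In \cite{MS,T26} one proves an abstract criterion and then checks it for $F(u)^{-r}$.
As formulated in \cite[Section~3]{T26}, the criterion involves an auxiliary exponent, two monotone envelopes and the limit of a weighted tail integral.
Here we fix the point $(x,t)$ and replace $\bu(y,s)$ in the Duhamel term by $\max\{\bu(y,s),\bu(x,t)\}$.
Both terms of $\calF[\bu](x,t)$ are then controlled by the slope of $\Psi$ at one and the same point, so that this slope never has to be estimated.
The verification reduces to the two lines \eqref{lin} and \eqref{key}.

The nonexistence proofs in \cite{FHIL,FI18,GM} have two stages.
They use the convexity of $f$ to obtain a necessary condition of the type $F(S(t)\phi)\ge ct$, and they contradict it by an asymptotic study of $F$ or $F^{-1}$.
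We use only that $F^{-1}$ is convex, which is automatic under \eqref{F}, and follow the infimum of $u$ over a ball.
The ingredients have precedents.
Convexity of a variant of $F^{-1}$ is used in \cite{FHIL}, lower bounds on balls are combined with the monotonicity of $f$ in \cite{LRSV}, and the reduction to an ordinary differential inequality is classical~\cite{F66}.

Section~2 contains examples and two standard lemmas.
Parts (i), (ii) and (iii) of Theorem~\ref{main} are proved in Sections~3, 4 and 5, respectively.
Section~6 returns to the conjectures of \cite{GM}.

\section{Examples and preliminaries}

\subsection{Examples}

\begin{example}\label{ex}
(i) For $f(u)=u^p$, $p>1$, we have $F(u)^{-r}=(p-1)^ru^{(p-1)r}$ and $f'F=1+1/(p-1)$.
The condition on $f$ reads $r\ge1/(p-1)$ in Theorem~\ref{main}~(i), and $p>1+\theta/N$ in Theorem~\ref{main}~(iii).
This gives \cite[Theorem 5.1]{GM}.\\
(ii) For $f(u)=e^u$ we have $F(u)^{-r}=e^{ru}$ and $f'F=1$, so both conditions hold.
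This gives \cite[Theorem 5.3]{GM}.
\end{example}

\subsection{Fundamental solution}

The only results we quote are the following classical properties of $G$ (see \cite{BG60,S75} for $\theta<2$).
There is a continuous function $K$ on $\RN$ such that
\begin{equation}\label{G}
\begin{gathered}
G(x,t)=t^{-N/\theta}K(t^{-1/\theta}x),\qquad \int_{\RN}K(x)\,dx=1,\\
0<K(x)\le C(1+|x|)^{-N-\theta}.
\end{gathered}
\end{equation}
Moreover, $S(t-s)S(s)\psi=S(t)\psi$ for $0<s<t$ and measurable $\psi\ge0$.
Below, $\|\cdot\|_\infty$ is the supremum norm on $\RN$.

\subsection{Preliminaries}

The next two lemmas are standard; compare \cite{MT06} and \cite[Lemma~8]{BC96} for the first, and \cite{RS13} for the second.

\begin{lemma}\label{smooth}
If $\psi\in\Lul$, then $\|S(t)\psi\|_\infty\le Ct^{-N/\theta}\|\psi\|_{\mathrm{ul}}$ for $0<t\le1$.
If $\psi\in\cLul$, then $\|S(t)\psi\|_\infty=o(t^{-N/\theta})$ as $t\to0$.
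\end{lemma}

\begin{proof}
For $t\le1$, \eqref{G} gives $G(x-y,t)\le Ct^{-N/\theta}(1+|x-y|)^{-N-\theta}$.
Multiply by $|\psi(y)|$, integrate over the cubes $x+k+[0,1)^N$, and sum over $k\in\mathbb{Z}^N$.
This proves the first claim.
For bounded $g$ it yields
\[
t^{N/\theta}\|S(t)\psi\|_\infty\le C\|\psi-g\|_{\mathrm{ul}}+t^{N/\theta}\|g\|_\infty,
\]
which proves the second.
\end{proof}

\begin{lemma}\label{iter}
If $\bu:\RN\times(0,T)\to[0,\infty)$ is measurable and $\calF[\bu]\le\bu$, then \eqref{P} has a solution on $\RN\times(0,T)$.
\end{lemma}

\begin{proof}
Put $u_0:=0$ and $u_{n+1}:=\calF[u_n]$.
Since $\calF$ preserves order, $u_n\le u_{n+1}\le\bu$.
By monotone convergence and the continuity of $f$, the limit $u$ satisfies $u=\calF[u]\le\bu$.
\end{proof}

\section{Existence in the subcritical case}

Choose $a>0$ such that $f'F\le1+r$ on $[a,\infty)$, and put $b:=F(a)^{-r}$.
Define the increasing function $\Psi:[b,\infty)\to[a,\infty)$ by $F(\Psi(z))=z^{-1/r}$.
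Differentiation gives
\begin{equation}\label{ode}
f(\Psi(z))=rz^{1+1/r}\Psi'(z),
\end{equation}
that is, $r\Psi'=(fF^{1+r})\circ\Psi$.
For every real $k$,
\begin{equation}\label{der}
\big(f(u)F(u)^k\big)'=F(u)^{k-1}\big(f'(u)F(u)-k\big).
\end{equation}
Taking $k=1+r$, we see that $\Psi'$ is nonincreasing, so $\Psi$ is concave.

\begin{proof}[Proof of Theorem~\ref{main}~(i)]
Let
\[
\psi:=\max\{F(\phi)^{-r},b\},\quad v(t):=2S(t)\psi,\quad \bu:=\Psi(v),\quad M(t):=\|v(t)\|_\infty^{1/r}.
\]
The function $M$ is nonincreasing because $v(t)=S(t-s)v(s)$, and it is finite by Lemma~\ref{smooth}.
Fix $(x,t)$ and put $V:=v(x,t)\ge 2b$.

By concavity, $\phi\le\Psi(\psi)\le\Psi(V)+\Psi'(V)(\psi-V)$.
Applying $S(t)$ and evaluating at $x$, we get
\begin{equation}\label{lin}
S(t)[\phi](x)\le\bu(x,t)-\tfrac12V\Psi'(V).
\end{equation}

For $y\in\RN$ and $0<s<t$, put $m:=\max\{v(y,s),V\}$.
Then $m^{1/r}\le M(s)$, $m\le v(y,s)+V$ and $\Psi'(m)\le\Psi'(V)$.
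Since $f\circ\Psi$ is nondecreasing, \eqref{ode} gives
\begin{equation}\label{key}
f(\bu(y,s))\le rm^{1+1/r}\Psi'(m)\le rM(s)\big(v(y,s)+V\big)\Psi'(V).
\end{equation}

Now $S(t-s)[v(s)+V](x)=2V$. Hence \eqref{lin} and \eqref{key} yield
\begin{equation}\label{sum}
\calF[\bu](x,t)\le\bu(x,t)-V\Psi'(V)\left(\frac12-2r\int_0^tM(s)\,ds\right).
\end{equation}
By Lemma~\ref{smooth}, $M(s)\le Cs^{-N/(\theta r)}$ for $s\le1$.
As $r>N/\theta$, there is $T>0$ with $\int_0^TM(s)\,ds\le1/(4r)$.
Then $\calF[\bu]\le\bu$ on $\RN\times(0,T)$, and Lemma~\ref{iter} applies.
\end{proof}

\section{Nonexistence in the supercritical case}

Let $0<r<N/\theta$. Fix $\alpha\in(\theta,N/r)$ and put $\omega(x):=\min\{|x|^\alpha,1\}$.
We need two linear estimates, in which $\chi_B$ is the indicator function of $B$.

\begin{lemma}\label{ball}
There are $C_1,c_1>0$, depending only on $N$, $\theta$ and $\alpha$, with the following property.
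If $T>0$ and $B:=\{x\in\RN:|x|^\theta<T\}$, then
\[
S(t)\omega\le C_1T\quad\text{and}\quad S(t)\chi_B\ge c_1\qquad\text{in }B,\ \text{for }0<t<T.
\]
\end{lemma}

\begin{proof}
Let $x\in B$.
We have $\omega(x-y)\le2^\alpha(\omega(x)+\omega(y))$ and $\omega(x)\le|x|^\theta<T$.
By \eqref{G}, $G(y,t)\le Ct|y|^{-N-\theta}$. Therefore
\[
S(t)[\omega](x)\le2^\alpha T+Ct\int_{\RN}\frac{\omega(y)}{|y|^{N+\theta}}\,dy,
\]
and the integral converges because $\alpha>\theta>0$.

Next, $S(t)[\chi_B](x)$ is the integral of $K$ over $t^{-1/\theta}(x-B)$.
Since the ball $x-B$ contains the origin, this set contains $T^{-1/\theta}(x-B)$, which is a ball of radius one inside $\{|z|\le2\}$.
The second estimate follows from $\min_{|z|\le2}K(z)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(ii)]
Fix $0<\delta<\min\{F(0),c_1/C_1\}$ and let
\[
\phi(x):=F^{-1}(\delta\omega(x)),\qquad x\ne0.
\]
Then $F(\phi)^{-r}=(\delta\omega)^{-r}\in\Lul$, since $\alpha r<N$.

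Suppose that $u$ is a solution on $\RN\times(0,T)$.
Decreasing $T$, we may assume $C_1T\le1$. Let $B$ be as in Lemma~\ref{ball}.
The function $F^{-1}$ is decreasing, and it is convex because $(F^{-1})'=-f\circ F^{-1}$ is nondecreasing.
By Jensen's inequality and Lemma~\ref{ball},
\[
S(t)\phi\ge F^{-1}(\delta S(t)\omega)\ge F^{-1}(C_1\delta T)\qquad\text{in }B,\ \text{for }0<t<T.
\]
Put $\mu(t):=\essinf_{x\in B}u(x,t)$.
By Fubini's theorem, $\mu$ is measurable and finite a.e.
Since $f(u(s))\ge f(\mu(s))\chi_B$ a.e., the equation $u=\calF[u]$ and Lemma~\ref{ball} give
\[
\infty>\mu(t)\ge h(t):=F^{-1}(C_1\delta T)+c_1\int_0^tf(\mu(s))\,ds\quad\text{for a.e. }t\in(0,T).
\]
Thus $h$ is positive and locally absolutely continuous on $[0,T)$, and $h'=c_1f(\mu)\ge c_1f(h)$ a.e.
This means that $(F(h))'\le-c_1$ a.e., and so
\[
0<F(h(t))\le C_1\delta T-c_1t\qquad\text{for }0<t<T.
\]
Letting $t\to T$ contradicts $C_1\delta<c_1$.
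\end{proof}

\begin{remark}
As in \cite[Remarks 1.5 and 1.7]{GM}, the datum itself lies in $\Lul$ when $q$ exists and $r\ge q-1$.
Indeed, take $r'\in(r,N/\alpha)$.
The function $\Psi$ of Section~3 with exponent $r'$ is concave, and hence grows at most linearly.
It follows that $\phi\le C(1+F(\phi)^{-r'})\in\Lul$.
\end{remark}

\section{Existence in the critical case}

When $r=N/\theta$, the function $M$ need not be integrable near $0$.
The strict inequality in the hypothesis compensates for this by improving \eqref{key}.

\begin{proof}[Proof of Theorem~\ref{main}~(iii)]
Choose $\gamma\in(0,1)$ and $a>0$ such that $f'F\le1+r-\gamma$ on $[a,\infty)$, and use the notation of Section~3.
By \eqref{ode} and \eqref{der}, the function $rz^{\gamma/r}\Psi'(z)=(fF^{1+r-\gamma})(\Psi(z))$ is nonincreasing. Hence
\[
m^{1/r}\Psi'(m)\le m^{(1-\gamma)/r}\,V^{\gamma/r}\Psi'(V)\le M(s)^{1-\gamma}M(t)^\gamma\,\Psi'(V).
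\]
Consequently \eqref{key} and \eqref{sum} hold with $M(s)^{1-\gamma}M(t)^\gamma$ in place of $M(s)$.

Since $\psi\le F(\phi)^{-r}+b$ and $r=N/\theta$, Lemma~\ref{smooth} gives $M(s)=o(1/s)$ as $s\to0$.
Choose $T>0$ such that $M(s)\le\gamma/(4rs)$ on $(0,T)$. For $0<t<T$,
\[
2r\int_0^tM(s)^{1-\gamma}M(t)^\gamma\,ds\le\frac{\gamma}{2}\,t^{-\gamma}\int_0^ts^{\gamma-1}\,ds=\frac12.
\]
Thus $\calF[\bu]\le\bu$ on $\RN\times(0,T)$, and Lemma~\ref{iter} applies.
\end{proof}

\begin{remark}
We have $\bu\ge a$, and $a$ may be taken arbitrarily large.
The supersolution built for $Cu^p$ or $Ce^u$ therefore serves for every $f$ that satisfies \eqref{F} and is bounded by that function for large $u$.
This gives \cite[Corollary 5.4]{GM}.
\end{remark}

\section{Summary and conjectures}

Besides \eqref{F}, subcritical existence uses only the concavity of $\Psi$, critical existence uses the monotonicity of $z^{\gamma/r}\Psi'(z)$, and nonexistence uses no further property of $f$.

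Theorem~\ref{main} also covers the two conjectures in \cite[Section~6]{GM}, which for $\theta=2$ are contained in \cite[Theorem~A]{MS}.
Conjecture~6.1, read with the critical exponent $N/\theta$ in place of the printed $N/2$, asks for existence in the critical case when $q<1+N/\theta$ and $f'(u)F(u)\le q$ for large $u$.
It follows from part~(iii).
Conjecture~6.2 asks to remove the inequality $f'(u)F(u)\le1$ from case~(c) of Proposition~\ref{GMthm}.
It follows from part~(i).

We have not treated the doubly critical case $r=N/\theta=q-1$ or the borderline data $F^{-1}(c|x|^\theta)$.
Both lie outside the theorems of \cite{GM}, and they are studied in \cite{MS} and \cite{FHIL}, respectively.

\begin{thebibliography}{99}

\bibitem{BG60} R.~M.~Blumenthal and R.~K.~Getoor,
\emph{Some theorems on stable processes},
Trans. Amer. Math. Soc. \textbf{95} (1960), 263--273.

\bibitem{BC96} H.~Brezis and T.~Cazenave,
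\emph{A nonlinear heat equation with singular initial data},
J. Anal. Math. \textbf{68} (1996), 277--304.

\bibitem{FHIL} Y.~Fujishima, K.~Hisa, K.~Ishige and R.~Laister,
\emph{Local solvability and dilation-critical singularities of supercritical fractional heat equations},
J. Math. Pures Appl. \textbf{186} (2024), 150--175; arXiv:2308.05240.

\bibitem{FI18} Y.~Fujishima and N.~Ioku,
\emph{Existence and nonexistence of solutions for the heat equation with a superlinear source term},
J. Math. Pures Appl. \textbf{118} (2018), 128--158.

\bibitem{F66} H.~Fujita,
\emph{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$},
J. Fac. Sci. Univ. Tokyo Sect. I \textbf{13} (1966), 109--124.

\bibitem{GM} T.~Giraudon and Y.~Miyamoto,
\emph{Fractional semilinear heat equations with singular and nondecaying initial data},
Rev. Mat. Complut. \textbf{35} (2022), 415--445.
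Statement numbers refer to arXiv:2001.07875.

\bibitem{LRSV} R.~Laister, J.~C.~Robinson, M.~Sier\.{z}\c{e}ga and A.~Vidal-L\'opez,
\emph{A complete characterisation of local existence for semilinear heat equations in Lebesgue spaces},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1519--1538.

\bibitem{MT06} Y.~Maekawa and Y.~Terasawa,
\emph{The Navier--Stokes equations with initial data in uniformly local $L^p$ spaces},
Differential Integral Equations \textbf{19} (2006), 369--400.

\bibitem{MS} Y.~Miyamoto and M.~Suzuki,
\emph{Thresholds on growth of nonlinearities and singularity of initial functions for semilinear heat equations},
arXiv:2104.14773.

\bibitem{RS13} J.~C.~Robinson and M.~Sier\.{z}\c{e}ga,
\emph{Supersolutions for a class of semilinear heat equations},
Rev. Mat. Complut. \textbf{26} (2013), 341--360.

\bibitem{S75} S.~Sugitani,
\emph{On nonexistence of global solutions for some nonlinear integral equations},
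Osaka J. Math. \textbf{12} (1975), 45--51.

\bibitem{T26} Y.~Tsusaka,
\emph{Local existence and nonexistence of solutions to the Hardy parabolic equation with general nonlinearity},
arXiv:2601.22520.

\bibitem{W80} F.~B.~Weissler,
\emph{Local existence and nonexistence for semilinear parabolic equations in $L^p$},
Indiana Univ. Math. J. \textbf{29} (1980), 79--102.

\end{thebibliography}
\end{document}
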